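\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bga}{{\boldsymbol\gamma}}
\numberwithin{equation}{section}

\title{The genealogy of Galton-Watson trees by ranking markers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Run a continuous-time Galton-Watson tree up to time $T$ and draw $k$ of the survivors without replacement. How are they related? Johnston (2019) answered this with an integral formula for the finite dimensional distributions of their genealogy, proved using spines, changes of measure and truncation. We prove the same formula, under the same hypotheses, by a single computation with independent random variables. The sample is realised as the $k$ particles with the largest uniform markers, and the variable of integration turns out to be the smallest marker in the sample.
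\end{abstract}

\section{Introduction}

Let a population grow from a single particle, with each particle dying at rate $1$ and leaving an independent number of offspring distributed as $L$. We denote the population size at time $t$ by $N_t$, and its generating function by $F_t(s):=\E[s^{N_t}]$.

Fix $T>0$ and $k\geq1$. When $N_T\geq k$, let $(U_1,\ldots,U_k)$ be a uniform ordered sample, without replacement, from the population at time $T$. For $t\in[0,T]$, let $\pi_t$ be the partition of $\{1,\ldots,k\}$ in which $a$ and $a'$ lie in one block exactly when $U_a$ and $U_{a'}$ descend from the same time-$t$ particle. Here a particle counts among its own descendants.

The main theorem of Johnston \cite[Theorem 3.1]{J19} gives the finite dimensional distributions of $(\pi_t)_{t\in[0,T]}$ as integrals of products of derivatives of the functions $F_t$. The purpose of this paper is to give a short proof of that theorem.

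We attach an independent uniform marker to each particle at time $T$, as Igelbrink and Ischebeck \cite{II24} did for samples of size one, and we take the $k$ particles with the largest markers. Once the smallest of these markers is known, the event that a prescribed $k$-tuple is sampled breaks into independent conditions, one for each ancestor of the tuple. Summing over tuples turns the probability of each condition into one derivative in Johnston's product.

We first show this for $k=2$. The general proof, in Sections \ref{sec:words} and \ref{sec:mainproof}, follows the same steps.

\section{The case $k=2$}\label{sec:two}

Fix $t\in(0,T)$. Number the particles at time $t$ by $1,\ldots,\xi$, and name the time-$T$ descendants of particle $j$ by $(j,1),\ldots,(j,\xi_j)$. Give each time-$T$ particle a uniform marker in $(0,1)$. The chance that all markers descended from a given time-$t$ particle lie below $s$ is $\E[s^{N_{T-t}}]=F_{T-t}(s)$.

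Now fix $j$ and $l\neq l'$, and suppose that the marker reserved for $(j,l')$ equals $s$. The sample is $((j,l),(j,l'))$ exactly when three independent things happen.
\begin{itemize}
\item The marker reserved for $(j,l)$ exceeds $s$. This has probability $1-s$.
\item Particle $j$ exists, and all markers in the other $\xi-1$ families lie below $s$. This has probability $\E[\ind_{\{j\leq\xi\}}F_{T-t}(s)^{\xi-1}]$.
\item The particles $(j,l)$ and $(j,l')$ exist, and the other $\xi_j-2$ markers in their family lie below $s$. This has probability $\E[\ind_{\{l,l'\leq\xi_j\}}s^{\xi_j-2}]$.
\end{itemize}
Summed over $j$, the second probability becomes $F_t'(F_{T-t}(s))$. Summed over $l\neq l'$, the third becomes $F_{T-t}''(s)$. Therefore
\begin{equation*}
\P\big(\pi_t=\{\{1,2\}\},\ N_T\geq2\big)=\int_0^1(1-s)\,F_t'(F_{T-t}(s))\,F_{T-t}''(s)\,ds.
\end{equation*}
Since $F_t'(F_{T-t}(s))=F_T'(s)/F_{T-t}'(s)$ by the chain rule, this is the formula of Lambert \cite[Corollary 1]{Lam03}.

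\section{Main results}

\subsection{Overview of results}

Theorem \ref{thm:fdd} is Johnston's formula. We obtain it from Theorem \ref{thm:joint}, which says that the integrand is a joint density for the genealogy and the $k$th largest marker. Corollary \ref{cor:markov} then shows that this marker is the mixing variable in Johnston's description of the genealogy as a mixture of Markov processes.

\subsection{Definitions}\label{sec:def}

The notation follows \cite{J19}, except that we write $h^{(b)}$ for the $b$th derivative of $h$ and $(m)_b:=m(m-1)\cdots(m-b+1)$.

A \emph{mesh} is a sequence $0=t_0<t_1<\cdots<t_n<t_{n+1}=T$, with increments $\Delta t_i:=t_{i+1}-t_i$. We allow $n=0$.

A \emph{chain} $\bga=(\gamma_1,\ldots,\gamma_n)$ is a sequence of partitions of $\{1,\ldots,k\}$, each refining the previous one. We extend it by letting $\gamma_0$ be the partition with one block and $\gamma_{n+1}$ the partition into singletons. For $0\leq i\leq n$ and $\Gamma\in\gamma_i$, the \emph{fragmentation number} $b_i(\Gamma)$ counts the blocks of $\gamma_{i+1}$ contained in $\Gamma$. For $s\in(0,1)$ put
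\begin{equation}\label{eq:Phi}
\Phi_\bga(s):=\prod_{i=0}^n\prod_{\Gamma\in\gamma_i}F_{\Delta t_i}^{(b_i(\Gamma))}\big(F_{T-t_{i+1}}(s)\big).
\end{equation}

Independently of the tree, give the particles alive at time $T$ independent \emph{markers}, uniform on $(0,1)$. Given the tree, the markers rank the particles in a uniformly random order. On $\{N_T\geq k\}$ we may therefore take $U_a$ to be the particle with the $a$th largest marker, and we do so from now on. Let $S$ be the marker of $U_k$.

\subsection{Hypotheses}

Let $f(s):=\E[s^L]$. We assume that the tree does not explode, so that $N_t<\infty$ almost surely for every $t$. By \cite[Chapter V, Theorem 9.1]{Har63}, this is equivalent to the condition imposed in \cite{J19}, namely that $\int_{1-\epsilon}^1|f(s)-s|^{-1}ds=\infty$ for all $\epsilon\in(0,1)$. The other hypothesis of \cite{J19}, $f''(1)>0$, is needed only in Corollary \ref{cor:markov}.

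No moment of $L$ is assumed finite. Since $\P(N_t\geq1)>0$, each $F_t$ maps $(0,1)$ into itself. All the derivatives in \eqref{eq:Phi} are thus taken inside the unit disc, where they are finite and may be computed term by term.

\subsection{Fixed-$T$ results}

\begin{thm}[Johnston {\cite[Theorem 3.1]{J19}}]\label{thm:fdd}
For every $k\geq1$, every mesh and every chain $\bga$,
\begin{equation*}
\P(\pi_{t_1}=\gamma_1,\ldots,\pi_{t_n}=\gamma_n,\ N_T\geq k)
=\int_0^1\frac{(1-s)^{k-1}}{(k-1)!}\prod_{i=0}^n\prod_{\Gamma\in\gamma_i}F_{\Delta t_i}^{(b_i(\Gamma))}\big(F_{T-t_{i+1}}(s)\big)\,ds.
\end{equation*}
\end{thm}

This is the case $B=(0,1)$ of the next statement, which is the one we prove.

\begin{thm}\label{thm:joint}
In the same setting, for every Borel set $B\subseteq(0,1)$,
\begin{equation}\label{eq:joint}
\P(\pi_{t_1}=\gamma_1,\ldots,\pi_{t_n}=\gamma_n,\ N_T\geq k,\ S\in B)=\int_B\frac{(1-s)^{k-1}}{(k-1)!}\,\Phi_\bga(s)\,ds.
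\end{equation}
\end{thm}

The density and the transition probabilities in the following corollary are those of \cite[Theorem 3.4]{J19}. The additional information is that the mixing variable is $S$.

\begin{cor}\label{cor:markov}
Suppose that $f''(1)>0$, and condition on $\{N_T\geq k\}$. Then $S$ has density
\begin{equation*}
\frac{(1-s)^{k-1}F_T^{(k)}(s)}{(k-1)!\,\P(N_T\geq k)},\qquad s\in(0,1).
\end{equation*}
For any mesh, given $S=s$, the sequence $\pi_{t_0},\ldots,\pi_{t_{n+1}}$ is a Markov chain whose blocks break independently. Between $t_i$ and $t_{i+1}$, a block $\Gamma$ breaks into the partition $\delta$ of $\Gamma$ with probability
\begin{equation}\label{eq:p}
p_i(\Gamma,\delta):=\frac{F_{\Delta t_i}^{(|\delta|)}(F_{T-t_{i+1}}(s))\prod_{D\in\delta}F_{T-t_{i+1}}^{(|D|)}(s)}{F_{T-t_i}^{(|\Gamma|)}(s)}.
\end{equation}
\end{cor}

\subsection{Further discussion of related literature}

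The proof of Theorem \ref{thm:fdd} in \cite[Sections 4, 5.1 and 5.2]{J19} builds on the spine method of Harris, Johnston and Roberts \cite{HJR20}. It constructs a change of measure for every partition, finds the law of the spines by induction along the mesh, and inverts the change of measure with a beta integral. This requires a finite $k$th moment. That assumption is then removed by truncating the offspring law and dominating the integrands with a generalised Fa\`a di Bruno formula. Later work on heavy tails \cite{HJP24}, varying environments \cite{HPP24} and multitype trees \cite{AHP26} discounts the spine measure by the population size. Discounting makes truncation unnecessary, but the change of measure must still be constructed and inverted.

Three approaches without spines are closer to ours.
\begin{itemize}
\item Grosjean and Huillet \cite{GH18}, extending \cite{Lam03}, obtain the law of the number of ancestors of a $k$-sample at one earlier generation of a discrete-time tree. They count tuples and apply the beta integral.
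\item Johnston and Lambert \cite{JL23} represent a uniform sample as a mixture of Poisson or Bernoulli samples; see also \cite{Lam18} for binary trees. They then compute the law of the ancestral forest of a Poisson sample, and so obtain an analogue of Theorem \ref{thm:fdd} for continuous-state branching processes.
\item Igelbrink and Ischebeck \cite{II24} give a short proof, and an extension, of results of Cheek and Johnston \cite{CJ23} on the lineage of one sampled particle. They sample the particle with the largest uniform marker and argue by induction on the number of reproduction events along its lineage.
\end{itemize}

The use of markers, and the reading of the argument $s$ of the generating functions as a marker value, are taken from \cite{II24}. Markers are a probabilistic substitute for the beta integral of \cite{GH18,J19}, which reappears if one integrates them out in a population of fixed size. The labelling of particles by words is classical \cite{Nev86}, and sums over tuples of particles are familiar from many-to-few formulas \cite{HR17}.

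Our contribution is to combine the $k$ largest markers with a factorisation over all the ancestors of the sample, which treats every $k$ and every mesh in one step. The resulting proof needs no second probability measure, inversion formula, induction along the mesh or passage to a limit. Its only inputs are the branching property and Tonelli's theorem.

\subsection{Organisation of the paper}

Section \ref{sec:words} labels the tree by words and identifies $\Phi_\bga(s)$ as a sum of probabilities. Section \ref{sec:proofs} deduces the two theorems, and then the corollary.

\section{Words and markers}\label{sec:words}

A mesh and a chain $\bga$ are fixed throughout this section.

\subsection{The tree along a mesh}

A \emph{word} is a sequence of at most $n+1$ positive integers, and a \emph{leaf} is a word of length $n+1$. Take the following independent random variables:
\begin{itemize}
\item for each word $w$ of length $i\leq n$, a variable $\xi_w$ distributed as $N_{\Delta t_i}$;
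\item for each leaf $w$, a marker $X_w$, uniform on $(0,1)$.
\end{itemize}
The \emph{children} of $w$ are $w1,\ldots,w\xi_w$, and its \emph{descendants} are $w$, its children, their children, and so on. A word is \emph{present} if it descends from the empty word. Note that every word has descendants, whether or not it is present.

The present words model the Galton-Watson tree at the times of the mesh. To see this, name the initial particle by the empty word. If a particle is named $w$ at time $t_i$, name its descendants at time $t_{i+1}$ by $w1,w2,\ldots$, in any order determined by the tree up to $t_{i+1}$. By the branching property, given the past up to $t_i$, the numbers of these descendants are independent copies of $N_{\Delta t_i}$. So the set of names has the law of the set of present words, and we identify the two. The particles at time $T$ are the present leaves, and the time-$t_i$ ancestor of a leaf is its prefix of length $i$.

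For the same reason, the number of leaves descended from a word $w$ of length $i$ is distributed as $N_{T-t_i}$. Call $w$ \emph{$s$-low} if all these leaves have markers below $s$. This event involves only variables indexed by words beginning with $w$, and
\begin{equation}\label{eq:low}
\P(w\text{ is $s$-low})=\E[s^{N_{T-t_i}}]=F_{T-t_i}(s),\qquad 0\leq i\leq n+1.
\end{equation}

\subsection{Tuples with a prescribed genealogy}\label{sec:tuples}

Let $\mathcal U_\bga$ be the deterministic, countable set of $k$-tuples of leaves $u=(u_1,\ldots,u_k)$ such that, for $0\leq i\leq n+1$,
\begin{equation*}
u_a\text{ and }u_{a'}\text{ have the same prefix of length }i\iff a\text{ and }a'\text{ lie in one block of }\gamma_i.
\end{equation*}
The sample has $\pi_{t_i}=\gamma_i$ for all $i$ exactly when it belongs to $\mathcal U_\bga$.

Let $u\in\mathcal U_\bga$, $i\leq n$ and $\Gamma\in\gamma_i$. The leaves $u_a$, $a\in\Gamma$, share a prefix $w_{i,\Gamma}$ of length $i$. Each block of $\gamma_{i+1}$ inside $\Gamma$ continues this prefix with a letter of its own. Ordering these blocks by least element, we obtain a list $J_{i,\Gamma}$ of $b_i(\Gamma)$ distinct positive integers.

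Conversely, any choice of such lists, one for each pair $(i,\Gamma)$, spells out exactly one tuple. This tuple lies in $\mathcal U_\bga$, because $u_a$ and $u_{a'}$ receive equal letters while $a$ and $a'$ share a block, and different letters at the level where they separate. Hence \emph{summing over $\mathcal U_\bga$ amounts to summing over each list $J_{i,\Gamma}$ separately}.

\subsection{The product formula}

For $u\in\mathcal U_\bga$ and $s\in(0,1)$, let $A_u(s)$ be the event that $u_1,\ldots,u_k$ are present and all other present leaves have markers below $s$.

\begin{lem}\label{lem:product}
For every $s\in(0,1)$, we have $\sum_{u\in\mathcal U_\bga}\P(A_u(s))=\Phi_\bga(s)$.
\end{lem}

\begin{proof}
Fix $u$. For each pair $(i,\Gamma)$, write $w=w_{i,\Gamma}$, $J=J_{i,\Gamma}$ and $b=b_i(\Gamma)$, and consider the event
\begin{equation*}
E_{i,\Gamma}:=\big\{\max J\leq\xi_w,\text{ and }wj\text{ is $s$-low for every }j\leq\xi_w\text{ not in }J\big\}.
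\end{equation*}
Taken over all pairs, the conditions $\max J\leq\xi_w$ say that $u_1,\ldots,u_k$ are present. Any other present leaf departs from their ancestral lines at some $w=w_{i,\Gamma}$, through a child $wj$ with $j$ not in $J$. Thus $A_u(s)=\bigcap_{i,\Gamma}E_{i,\Gamma}$.

The event $E_{i,\Gamma}$ involves only variables indexed by words whose longest prefix in common with any of $u_1,\ldots,u_k$ is $w_{i,\Gamma}$. These sets of words are disjoint for different pairs, so the events are independent. Conditioning on $\xi_w$ and using \eqref{eq:low} for the $\xi_w-b$ children outside $J$, we get
\begin{equation*}
\P(E_{i,\Gamma})=\E\big[\ind_{\{\max J\leq\xi\}}\,r^{\xi-b}\big],\qquad\text{where }\xi\overset{d}{=}N_{\Delta t_i}\text{ and }r:=F_{T-t_{i+1}}(s).
\end{equation*}
This depends on $u$ only through the list $J$. There are $(\xi)_b$ lists of $b$ distinct integers from $\{1,\ldots,\xi\}$, so its sum over $J$ is
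\begin{equation*}
\E\big[(\xi)_b\,r^{\xi-b}\big]=F_{\Delta t_i}^{(b)}(r).
\end{equation*}
By Section \ref{sec:tuples}, the sum over $u$ of $\prod_{i,\Gamma}\P(E_{i,\Gamma})$ is the product of these sums, all terms being non-negative. That product is $\Phi_\bga(s)$.
\end{proof}

\section{Proofs of fixed-$T$ results}\label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:fdd} and \ref{thm:joint}}\label{sec:mainproof}

\begin{proof}
Let $u\in\mathcal U_\bga$. The markers are almost surely distinct, so $N_T\geq k$ and $(U_1,\ldots,U_k)=u$ hold exactly when
\begin{equation*}
X_{u_1}>\cdots>X_{u_k}\quad\text{and}\quad A_u(X_{u_k})\text{ occurs},
\end{equation*}
and in that case $S=X_{u_k}$. The events $A_u(s)$ do not involve $X_{u_1},\ldots,X_{u_k}$. Given $X_{u_k}=s$, the other $k-1$ of these markers exceed $s$ with probability $(1-s)^{k-1}$, and are then in decreasing order with probability $1/(k-1)!$. Therefore
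\begin{equation*}
\P\big(N_T\geq k,\ (U_1,\ldots,U_k)=u,\ S\in B\big)=\int_B\frac{(1-s)^{k-1}}{(k-1)!}\,\P(A_u(s))\,ds.
\end{equation*}
Summing over $u\in\mathcal U_\bga$ and applying Tonelli's theorem and Lemma \ref{lem:product} gives \eqref{eq:joint}. Taking $B=(0,1)$ gives Theorem \ref{thm:fdd}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:markov}}

\begin{proof}
Since $\P(L\geq2)>0$, the law of $N_t$ has unbounded support for each $t>0$. Hence $\P(N_T\geq k)>0$, and the denominators in \eqref{eq:p} are positive.

For $n=0$ the product \eqref{eq:Phi} is $F_T^{(k)}(s)$, so \eqref{eq:joint} gives the stated density of $S$. For a general mesh, \eqref{eq:joint} then shows that the chain $\bga$ has conditional probability $\Phi_\bga(s)/F_T^{(k)}(s)$ given $S=s$.

The classical Fa\`a di Bruno formula states that $(g\circ h)^{(m)}=\sum_\delta(g^{(|\delta|)}\circ h)\prod_{D\in\delta}h^{(|D|)}$, where $\delta$ runs over the partitions of an $m$-element set. Applied to $F_{T-t_i}=F_{\Delta t_i}\circ F_{T-t_{i+1}}$, it shows that each $p_i(\Gamma,\cdot)$ is a probability distribution.

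Finally, multiply the probabilities \eqref{eq:p} along $\bga$. The products over $D$ at level $i$ cancel the denominators at level $i+1$, and at level $n$ they equal $1$ because $F_0'=1$. What remains is $\Phi_\bga(s)/F_T^{(k)}(s)$, as required.
\end{proof}

\end{document}
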